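\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\begin{document}

\begin{center}
{\Large\bf Supersymmetry Breaking with Exponentially Small $F$-terms}\\[3mm]
{\Large\bf in Ordinary Supergravity}\\[8mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dvali and Pomarol argued that supersymmetry breaking with vanishing $F$-terms gives soft masses independent of the K\"ahler metric. They assumed a $D$-term that cancels the vacuum energy, but in two-derivative supergravity gauge invariance forbids such a vacuum. We prove that their scenario is nevertheless a limit of this theory. A renormalizable hidden sector with $N$ links and a gauged $R$-symmetry has a locally stable Minkowski vacuum with sub-Planckian fields and $F^2/D^2\sim 2^{-N/2}$. For arbitrary Planck-suppressed K\"ahler couplings, the tree-level soft terms are universal and real up to relative corrections of order $2^{-N}$. In an anomaly-free extension of the supersymmetric standard model, all squarks and sleptons get the positive mass $m_{3/2}$ at leading order, and every hidden scalar is much heavier. We also show that the gauged $R$-symmetry is necessary, and derive a lower bound on the $F$-terms that the model saturates.
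\end{abstract}

\section{Introduction}

Gravity mediation has a flavor problem because nothing forbids contact terms between the hidden fields and the quarks and leptons. Dvali and Pomarol \cite{DP} proposed to make these terms harmless by setting all $F$-terms to zero while keeping $\langle W\rangle\neq0$. They obtained the universal masses $m^2_Q=-2m^2_{3/2}$, and introduced an extra U(1) to change their sign. The $D$-term that cancels the cosmological constant was left as an assumption.

This assumption cannot hold in two-derivative supergravity, where for $W\neq0$ the $D$-terms are linear combinations of the $F$-terms \cite{nogo,GS}. Even a large ratio $D/F$ is hard to obtain \cite{large}. Gr\'egoire, Rattazzi and Scrucca \cite{GRS} reached $D^2/F^2\sim N$ in global supersymmetry, using a large ratio of charges and a superpotential of degree $N+2$. Their soft masses are universal because the two sectors are separated in an extra dimension. The same separation is assumed in the mediation by a gauged $R$-symmetry of Kitazawa, Maru and Okada \cite{KMO}, whose hidden fields are Planckian. Exactly vanishing $F$-terms are possible with the ``new'' Fayet--Iliopoulos (FI) terms \cite{newFI}. These contain inverse powers of $D$, and the cutoff of the resulting theories cannot exceed the scale of supersymmetry breaking \cite{JP}.

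Here we obtain the soft terms of Ref.~\cite{DP}, to any desired accuracy, in ordinary supergravity. We use no sequestering, no flavor symmetry, and no operator suppressed by a scale below $M_P$. The $D$-term is the standard FI term of a gauged $R$-symmetry \cite{gaugedR}, and the hidden sector contains a field with a very large $R$-charge. The large charge follows from a renormalizable superpotential of the clockwork type \cite{clock}. The $F$-terms are then small, and their leading effect on the contact terms cancels against that of the $D$-term. The same $D$-term makes the squark and slepton masses positive.

We also prove two converse statements. If the superpotential is gauge invariant, small $F$-terms do {\it not} imply universality. And the $F$-terms obey a lower bound set by the largest charge, which our vacua attain asymptotically. All results are at tree level.

\section{Supersymmetry Breaking with $\langle F\rangle\ll\langle D\rangle$ and $\langle W\rangle\neq0$}

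We set $M_P=1$ and write $m\equiv m_{3/2}=e^{G/2}$, with $G=K+\ln|W|^2$. The gauge group acts linearly on the hidden fields $z^i$, with generators $T_a$. The K\"ahler potential $K$ is invariant and $W$ has charges $\xi_a$. The hidden gauge kinetic terms are constant, with a matrix $g^{ab}$ of squared couplings. The potential is
\begin{equation}
V=F^2-3m^2+\tfrac12D^2,\qquad F^2=K_{i\bar\jmath}F^i\bar F^{\bar\jmath}\equiv f\,m^2,\qquad D^2=D^aP_a ,
\label{pot}
\end{equation}
where
\begin{equation}
F^i=mK^{i\bar\jmath}G_{\bar\jmath},\qquad
P_a=(T_az)^iG_i=\xi_a+(T_az)^iK_i,\qquad D^a=g^{ab}P_b .
\label{aux}
\end{equation}
Eq.~(\ref{aux}) shows that $F^i=0$ implies $D^a=0$. An invariant function $J(z,\bar z)$ transmits supersymmetry breaking through its $\theta^2$ and $\theta^2\bar\theta^2$ components,
\begin{equation}
\partial_FJ\equiv F^iJ_i,\qquad
[J]\equiv F^i\bar F^{\bar\jmath}J_{i\bar\jmath}-D^a(T_az)^iJ_i .
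\label{comp}
\end{equation}
Our aim is to make both small for every $J$.

In this section the gauge group is a single U(1)$_R$, with coupling $g$ and $\xi=1$. To see the mechanism, take one canonical field $X$ of charge $1/b\gg1$. Gauge invariance gives $W\propto X^b$, a form that has been used for inflation \cite{ACIK}. For $|X|^2\ll b$,
\begin{equation}
V\simeq-3m^2+\frac{g^2}{2}+\frac{m^2b^2}{|X|^2}+\frac{g^2|X|^2}{b}\, .
\end{equation}
The vacuum energy vanishes for $g^2\simeq6m^2$, and the minimum lies at $|X|^2\simeq b^{3/2}/\sqrt6$, where $f\simeq\sqrt{6b}$. There the last two terms are equal, and their difference is $[\,|X|^2\,]$. This cancellation reflects the known fact that conserved currents do not generate soft masses \cite{SS}. We must now show that it survives with a regular superpotential and a general $K$.

Let the fields be $z=(X,z^A)$, with charges $q_X=1/b$ and $0<|q_A|<1/b$. Fix a constant $C$. We call a smooth invariant function {\it admissible} if it and its derivatives up to fourth order have norm at most $C$ on the ball $|z|\le1$. This expresses that higher-dimensional operators are Planck suppressed. The K\"ahler potential is any admissible function with $K_{i\bar\jmath}(0)\ge\delta_{ij}/C$, normalized by $K_{X\bar X}(0)=1$. The superpotential is $W=W_0+\epsilon W_1$, where $W_0$ and $W_1$ have charge 1 and are bounded by $C$ on the ball, together with their first three derivatives. We define
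\begin{equation}
\delta=\sqrt{b/6},\qquad v_X=\sqrt{b\delta},
\end{equation}
and require that

(a) $W_0$ has a critical point $v=(v_X,v^A)$ with $\sum_A|q_A||v^A|^2\le Cb$ and $\sum_A|v^A|^2\le Cb^{3/2}$,

(b) the mass matrix ${\cal M}_{AB}=\partial_A\partial_BW_0(v)$ satisfies $\|{\cal M}^{-1}\|\le C/b$, and

(c) $|W_1(v)|\ge b/C$ and $0<\epsilon\le b^3$.

\medskip\noindent{\bf Theorem.} {\it For $b$ smaller than a constant depending only on $C$, there is a value of $g$ for which $V$ has a local minimum with $V=0$, nondegenerate up to gauge transformations. At this minimum $|z|=O(b^{3/4})$ and
\begin{equation}
f=\sqrt{6b}+O(b),\qquad P=1+O(\delta),\qquad g^2P=\big(6-3f+O(b)\big)\,m^2 .
\label{vac}
\end{equation}
Every admissible function $J$ satisfies
\begin{equation}
\partial_FJ=O(b)\,m,\qquad [J]=O(b)\,m^2 .
\label{main}
\end{equation}
Up to factors $1+O(\delta)$, the masses of the gravitino, the lightest hidden scalar and the gauge boson are given by
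\begin{equation}
m=\epsilon\,|W_1(v)|\,e^{K(0)/2},\qquad M_s^2=\frac{24}{b}\,m^2,\qquad M_V^2=\sqrt{\frac{24}{b}}\;m^2 .
\label{spec}
\end{equation}
The constants in $O(\cdot)$ depend only on $C$, and not on $b$, $\epsilon$ or the number of fields.}
\medskip

We give the proof in four steps.

{\it 1. The heavy fields.} Introduce holomorphic coordinates $(s,h^A)$ by
\begin{equation}
X=v_Xe^{s},\qquad z^A=e^{a_As}(v^A+h^A),\qquad a_A=bq_A .
\end{equation}
Gauge transformations shift Im\,$s$, so we take $s=y/2$ real. Then $W=e^{bs}w(h)$ with $w(h)=W(v_X,v^A+h^A)$, and $G_s=bP$. From now on a subscript $A$ denotes $\partial/\partial h^A$. Since $W_0$ has charge 1 and $v$ is a critical point, $W_0(v)=0$.

We trade $h$ for $p_A=w_A/w$. The equation $w_A=p_Aw$ reads
\begin{equation}
h={\cal M}^{-1}\big[\,p\,w(h)-\epsilon\,\partial W_1-(\partial W_0-{\cal M}h)\big].
\label{fix}
\end{equation}
For $|p|\le2$ and $|h|\le4C^2\epsilon/b$, the bracket is at most $3C\epsilon+O(\epsilon b)$ and its $h$-derivative is $O(b^2)$. By (b), the right-hand side maps this ball into itself and is a contraction. Hence there is a holomorphic solution $h(p)=O(\epsilon/b)=O(b^2)$.

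On this solution $\partial W_0=O(\epsilon)$, so that $W_0=\frac12h^A\partial_AW_0+O(|h|^3)=O(\epsilon b^2)$. With (c),
\begin{equation}
w=\epsilon\,W_1(v)\,\big(1+O(b)\big).
\label{w}
\end{equation}
In particular $w\neq0$, so $p$ is a good coordinate. By Cauchy's estimates, the bounds on $h$ and $w$ also hold for their $p$-derivatives on $|p|\le1$.

{\it 2. Admissible functions.} We work in the region $|y|\le1$, $|p|\le1$. In this step, and in eq.~(\ref{U}) below, $O(\cdot)$ also bounds first and second derivatives in these variables. By (a) and step 1,
\begin{equation}
|z|=O(b^{3/4}),\qquad \sum_A|a_A||z^A|^2=O(b^2).
\label{sizes}
\end{equation}
Expand an admissible $J$ about $z=0$. It has no linear terms, since no field is neutral. Its holomorphic and antiholomorphic quadratic terms are independent of $s$. Its mixed quadratic terms are $c|X|^2+c_{AB}z^A\bar z^B$, where $c_{AB}=0$ unless $q_A=q_B$. An $s$-derivative of the last sum brings down a factor $a_A$, so it is controlled by the second bound in (\ref{sizes}). The Taylor remainder is cubic, and each $s$-, $y$- or $p$-derivative of $z$ is $O(b^{3/4})$. The remainder therefore contributes $O(b^{9/4})$ to $J_s$ and $J_{s\bar s}$, and $O(b^{3/2})$ to $J_A$ and $J_{A\bar s}$. Using $|X|^2=b\delta e^y$, we find $J=J(0)+O(b^{3/2})$ and
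\begin{equation}
J_s=J_{s\bar s}+O(b^2)=c\,b\delta e^y+O(b^2),\quad
J_A=O(b^{3/4}),\quad J_{A\bar s}=O(b),\quad J_{A\bar B}=O(1).
\label{J}
\end{equation}

For $J=K$ we have $c=1$. With $m_0=\epsilon|W_1(v)|e^{K(0)/2}$ and $b=6\delta^2$, this gives
\begin{equation}
P=1+\delta e^y+O(b),\qquad K_{s\bar s}=b\delta e^y\big(1+O(\delta)\big),\qquad m^2=m_0^2\big(1+O(b)\big).
\label{PK}
\end{equation}
Inverting the metric in blocks, we obtain exactly
\begin{equation}
f=\frac{b^2P^2}{K_{s\bar s}}+\Sigma^{A\bar B}n_A\bar n_{\bar B},\qquad
n_A=p_A+K_A-\frac{bP\,K_{A\bar s}}{K_{s\bar s}},
\label{f}
\end{equation}
where $\Sigma^{A\bar B}$ is the inverse of $\Sigma_{A\bar B}=K_{A\bar B}-K_{A\bar s}K_{s\bar B}/K_{s\bar s}$. By (\ref{J}), $\Sigma_{A\bar B}=K_{A\bar B}+O(\delta)$ is bounded and uniformly positive, and $n=p+O(\delta)$. We can thus use $(y,n)$ as coordinates for $|n|\le1/2$, with the same estimates. The first term of $f$ equals $6\delta e^{-y}+O(b)$.

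{\it 3. The minimum.} Write the potential as
\begin{equation}
V=\tfrac12P^2\,(g^2-\Gamma),\qquad \Gamma=\frac{2m^2(3-f)}{P^2}.
\end{equation}
The function $\Gamma$ does not depend on $g$. A nondegenerate maximum of $\Gamma$ becomes a nondegenerate Minkowski minimum of $V$ once $g^2$ is set to the maximal value. From (\ref{PK}) and (\ref{f}),
\begin{equation}
U\equiv1-\frac{\Gamma}{6m_0^2}=4\delta\cosh y+\sigma^{A\bar B}n_A\bar n_{\bar B}+O(b),
\label{U}
\end{equation}
where $\sigma^{A\bar B}=m^2\Sigma^{A\bar B}/(3m_0^2P^2)$ is uniformly positive and has bounded derivatives.

Consider the region $|y|\le1$, $|n|\le\delta^{3/4}$. There $U_{yy}=4\delta\cosh y+O(\delta^{3/2})$, the mixed derivatives are $O(\delta^{3/4})$, and the $n$-block of the Hessian is uniformly positive. So the Hessian is positive definite. On the boundary, $U$ exceeds its value at the center by at least a constant times $\delta^{3/2}$, which dominates the error $O(b)$. Hence $U$ has a unique minimum in the interior. The equations $\partial_nU=0$ and $\partial_yU=0$ then give, in turn,
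\begin{equation}
n=O(b),\qquad y=O(\delta).
\end{equation}
Thus $f=6\delta+O(b)$, $P=1+\delta+O(b)$ and $g^2P=2m^2(3-f)/P$. This proves (\ref{vac}).

{\it 4. Auxiliary fields and masses.} The block inversion also gives
\begin{equation}
F^A=m\,\Sigma^{A\bar B}\bar n_{\bar B}=O(b)\,m,\qquad
F^s=\frac{m\,bP-K_{A\bar s}F^A}{K_{s\bar s}}=\frac m\delta\big(1+O(\delta)\big).
\end{equation}
Inserting these and (\ref{J}) in (\ref{comp}), we get $\partial_FJ=O(b)\,m$ and
\begin{equation}
[J]=|F^s|^2J_{s\bar s}-\frac{g^2P}{b}J_s+O(b^{3/2})\,m^2
=\big(6\delta c-6\delta c+O(b)\big)\,m^2 .
\end{equation}
This proves (\ref{main}).

The gauge boson mass is $M_V^2=2g^2K_{s\bar s}/b^2$. For the scalars, the quadratic part of $V$ in the fluctuations $(\hat y,\hat n)$ is
\[
m^2\big[\,6\delta\,\hat y^2+3\sigma^{A\bar B}\hat n_A\bar{\hat n}_{\bar B}\big]\big(1+O(\delta)\big)+O(b)\,m^2|\hat y||\hat n| .
\]
In the unitary gauge the kinetic form is $K_{s\bar s}\big(\hat y/2+{\rm Re}\,K_{A\bar s}\hat h^A/K_{s\bar s}\big)^2+\Sigma_{A\bar B}\hat h^A\bar{\hat h}^{\bar B}$. Since $\hat h=O(b^2)(|\hat y|+|\hat n|)$, it equals $\frac14b\delta\,\hat y^2(1+O(\delta))+O(b^3)|\hat n|^2$. The minimum of the ratio of the two forms is $24m^2(1+O(\delta))/b$. This gives (\ref{spec}) and completes the proof.

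\medskip
Renormalizable examples exist for every $b=2^{-N}$. Take $\phi_0,\dots,\phi_N\equiv X$ with charges $2^j$, fields $S_0,\dots,S_{N-1}$ with charges $1-2^{j+1}$, and two fields $\chi$ and $S'$ with charges $-1$ and $1$. Let
\begin{equation}
W=\sum_{j=0}^{N-1}S_j\,(M_j\phi_{j+1}-\phi_j^2)+S'(\chi\phi_0-b^2)+\epsilon\,\phi_0 ,
\label{chain}
\end{equation}
with $M_j=b$ for $j<N-1$ and $M_{N-1}=b^2/v_X$. The large charges are not an independent input, since (\ref{chain}) has no other $R$-symmetry.

The point $S_j=S'=0$, $\phi_0=\dots=\phi_{N-1}=\chi=b$, $X=v_X$ is a critical point of $W_0$. It has $\sum|q_A||v^A|^2=2^Nb^2=b$ and $\sum|v^A|^2=(N+1)b^2\le2b^{3/2}$, which is (a). The mass matrix pairs $S_j$ with $b(\hat\phi_{j+1}-2\hat\phi_j)$, where $\hat\phi_N=0$, and $S'$ with $b(\hat\chi+\hat\phi_0)$. A shift operator has norm at most 1, so $\|{\cal M}^{-1}\|\le2/b$, which is (b). Finally $W_1(v)=b$, and the derivatives of $W_0$ are bounded uniformly in $N$. The theorem therefore applies for all large $N$, with
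\begin{equation}
\frac{F^2}{D^2}\simeq\frac{2^{-N/2}}{\sqrt6},\qquad m\simeq\epsilon b\,e^{K(0)/2},\qquad \epsilon b\le2^{-4N}.
\end{equation}
The masses $M_j$ need not be tuned: conditions (a)--(c) still hold if the VEVs $b$ are changed by bounded factors. The only tuning is that of $g$, which cancels the cosmological constant.

\section{Soft Supersymmetry Breaking Terms}

\subsection{Gravity-induced soft terms}

Let the observable fields $Q$ have charges $t_a$ and vanishing VEVs. They add cubic terms to $W$, and to $K$ the quadratic term
\begin{equation}
\Delta=Q^\dagger Z(z,\bar z)\,Q+\big(\lambda(z,\bar z)H_uH_d+{\rm h.c.}\big).
\end{equation}
We normalize $Z=1$ in the vacuum. To second order in $Q$, $e^G$ is multiplied by $1+\Delta$, and $P_a$ is shifted by $(T_az)^i\Delta_i+t_aQ\,\partial_Q\Delta$. Inverting the metric in blocks once more, we find the quadratic potential
\begin{equation}
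V_2=(F^2-3m^2)\Delta+m(\partial_F+\bar\partial_F)\Delta-[\Delta]
+\big|\partial_Q(m-\bar\partial_F)\Delta\big|^2+D^at_aQ\,\partial_Q\Delta .
\label{V2}
\end{equation}
This reproduces the standard formulae \cite{soft}. For the scalar masses and trilinears,
\begin{align}
m_Q^2&=F^2-2m^2+D^at_a-[Z]+\bar\partial_FZ\,\partial_FZ,\label{mQ}\\
A_{\alpha\beta\gamma}&=(\partial_FK+\partial_F)Y_{\alpha\beta\gamma}
-\big(Y_{\rho\beta\gamma}\,\partial_FZ^\rho{}_\alpha+{\rm cyclic}\big).\label{A}
\end{align}
Here $Y$ is the Yukawa coupling, and we omit its overall normalization factor in $A$.

Now take the vacuum of section 2. Let $Z$, $\lambda$, $Y$ and the gauge kinetic functions of the standard model be arbitrary admissible functions; for $Y$ this means that the three charges add up to 1. By (\ref{main}), every term in which they are differentiated is $O(b)$ in units of $m$. With (\ref{vac}), a field of charge $t$ has
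\begin{equation}
m^2_{\alpha\bar\beta}=(3t-1)(2-f)\,m^2\,\delta_{\alpha\bar\beta}+O(b)\,m^2,\qquad
A_{\alpha\beta\gamma}=O(b)\,m .
\label{result}
\end{equation}
The tree-level gaugino masses are also $O(b)\,m$. For neutral Higgs doublets, eq.~(\ref{V2}) contains the Giudice--Masiero terms \cite{GM},
\begin{equation}
\mu=\lambda m+O(b)\,m,\qquad B\mu=-(1-f)\,\lambda m^2+O(b)\,m^2 .
\label{mu}
\end{equation}

For $t=0$ and $b\to0$ these are the results of Ref.~\cite{DP}. For $t>1/3$ the masses are positive, with no need for a second U(1). The factor $3t-1$ was found in Ref.~\cite{KMO} by assuming that the contact terms are absent. Here they are all present. The flavor violation is of order $f^2$, whereas counting powers of $F$ would suggest order $f$.

\subsection{Limits on universality}

We now return to a general gauge group and an arbitrary stationary point with $V=0$ and $D\neq0$, so that $D^2=2m^2(3-f)$. We show that both ingredients of section 2 are needed.

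{\it The $R$-symmetry must be gauged.} Take $Z=\exp\big(c\,(K-\langle K\rangle)\big)$, with $c$ any Hermitian matrix in flavor space. Eqs.~(\ref{aux}), (\ref{comp}) and (\ref{mQ}) give, exactly,
\begin{equation}
m_Q^2=F^2-2m^2+D^at_a-c\,[K],\qquad
[K]=F^2-D^2+\xi_aD^a=3F^2-6m^2+\xi_aD^a .
\label{need}
\end{equation}
For $\xi_a=0$, $[K]$ is the combination $F^2-D^2$ of Ref.~\cite{GRS}. In that case the limit $F\to0$ gives neutral fields the masses
\begin{equation}
m_Q^2=(-2+6c)\,m^2,
\end{equation}
which violate flavor at order one. Thus it is not enough that the light fields be neutral under the $D$-term. Universality with small $F$-terms requires $\xi_aD^a\simeq6m^2\simeq D^2$. The $D$-term must be almost entirely the FI term of a gauged $R$-symmetry.

{\it Some charge must be large.} Freeze $D^a$ at its VEV and define $k^i=D^a(T_az)^i$ and $\Pi=D^aP_a=k^iG_i$. Then $\Pi_{\bar\jmath}=K_{i\bar\jmath}k^i$, and $\Pi=D^2$ in the vacuum. Let $\kappa$ be the largest eigenvalue of $\Pi_{i\bar\jmath}/D^2$ with respect to the metric. For one U(1) and canonical $K$, $\kappa$ is the largest of the ratios $q_i/P$. We claim that
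\begin{equation}
\kappa f^2\ \ge\ 6-3f+f^2 .
\label{bound}
\end{equation}

This follows by combining two known relations, eqs.~(4.2) and (4.4) of Ref.~\cite{GS}. The first is the Cauchy--Schwarz inequality $D^4\le|k|^2f$. For the second, differentiate $\Pi=k^iG_i$ to get $k^i\partial_if=2D^2-F^i\bar F^{\bar\jmath}\Pi_{i\bar\jmath}/m^2$. The condition $k^i\partial_iV=0$ then reads
\begin{equation}
F^i\bar F^{\bar\jmath}\Pi_{i\bar\jmath}=|k|^2+(f-1)\,m^2D^2 .
\end{equation}
The left-hand side is at most $\kappa fm^2D^2$. Hence $\kappa f\ge2(3-f)/f+f-1$, which is (\ref{bound}).

For large $\kappa$ the bound is $f\ge\sqrt{6/\kappa}\,(1-O(\kappa^{-1/2}))$. In section 2, $P_{i\bar\jmath}=q_iK_{i\bar\jmath}(0)+O(b^{-1/4})$, so $\kappa=b^{-1}(1+O(\delta))$. Comparing with (\ref{vac}), we see that the bound is attained asymptotically, including the coefficient $\sqrt6$.

The order of the error in the trilinears is also optimal. For an Abelian group, $J=\Pi/(\kappa D^2)$ is invariant, and the largest eigenvalue of $J_{i\bar\jmath}$ is 1. It satisfies exactly $\partial_FJ=m/\kappa$. A contact term $J\,Q^\dagger c\,Q$ therefore gives flavor-dependent trilinears $cYm/\kappa$ in any such model.

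Finally, the $F$-terms cannot fall faster than exponentially with the number $n$ of fields, if the charges are fixed by a renormalizable $W$. In that case they solve $Eq=(1,\dots,1)$, where $E$ is an invertible $n\times n$ matrix of non-negative integer exponents with row sums at most 3. Cramer's rule gives $|q_i|\le n\,3^{n-1}$. For canonical $K$ and $P\simeq1$, eq.~(\ref{bound}) then gives $f\gtrsim(n\,3^{n-1})^{-1/2}$. The chain (\ref{chain}) has $f\sim2^{-n/4}$; we do not know the best base.

\subsection{An anomaly-free model}

We give all quarks and leptons the charge $1/2$ and the Higgs doublets the charge 0, which allows the usual Yukawa couplings. To cancel the anomalies we add an SU(3) octet $\Omega_8$, an SU(2) triplet $\Omega_3$, doublets $\Psi_{u,d}$ with opposite hypercharges $\pm1/2$, and twenty singlets $\zeta_k$. Similar observable sectors appear in Ref.~\cite{KMO}. The $R$-charges of the fermions are $R=2q-1$:
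\begin{center}
\begin{tabular}{c|ccccccc}
 & $\phi_j$ & $S_j$ & $\chi$ & $S',\ \zeta_k,\ \Psi_{u,d}$ & $\Omega_8,\ \Omega_3$ & $H_{u,d}$ & quarks, leptons\\ \hline
$q$ & $2^j$ & $1-2^{j+1}$ & $-1$ & $1$ & $0$ & $0$ & $1/2$\\
$R$ & $2^{j+1}-1$ & $1-2^{j+2}$ & $-3$ & $1$ & $-1$ & $-1$ & $0$
\end{tabular}
\end{center}
The superpotential is the sum of (\ref{chain}), the Yukawa couplings, and
\begin{equation}
\chi\Big(\sum_k\zeta_k^2+\Psi_u\Psi_d\Big)+\phi_0\,\big({\rm tr}\,\Omega_8^2+{\rm tr}\,\Omega_3^2\big).
\label{extra}
\end{equation}
We take $\zeta$, $\Psi$ and $\Omega$ to be odd under a $Z_2$.

The large charges drop out of the anomalies, because the fermions of $S_j$ and $\phi_{j+1}$ have opposite $R$. The gauginos have $R=1$, so the gluinos and winos cancel against $\Omega_8$ and $\Omega_3$. The higgsinos cancel against $\Psi_{u,d}$, and the quarks and leptons do not contribute. All mixed anomalies with the standard model therefore vanish.

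What remains is 13 gauginos, $\phi_0$, $S'$ and the twenty $\zeta_k$ with $R=1$, eleven components of $\Omega$ with $R=-1$, and $\chi$ with $R=-3$. The gravitino contributes $3$ to ${\rm Tr}\,R^3$ and $-21$ to ${\rm Tr}\,R$ \cite{CVZ}, so that
\begin{equation}
{\rm Tr}\,R^3=3+24-27=0,\qquad {\rm Tr}\,R=-21+24-3=0 .
\end{equation}
The net chiral spectrum is the one found by Catino, Villadoro and Zwirner \cite{CVZ} in a model with de Sitter vacua.

The $\zeta_k$ add a block $2b\cdot{\bf 1}$ to $\cal M$, so the theorem still applies. The fields $\Omega$ and $\Psi$ have no tadpoles. Their supersymmetric squared masses are of order $b^2$, far above their splittings $O(bm)$. From (\ref{result}), all squarks and sleptons have
\begin{equation}
m^2_{\alpha\bar\beta}=\Big(1-\sqrt{3b/2}\Big)\,m_{3/2}^2\,\delta_{\alpha\bar\beta}+O(b)\,m_{3/2}^2 .
\label{sf}
\end{equation}
The Higgs mass matrix has eigenvalues $\big(|\lambda|^2-2\pm|\lambda|+O(\delta)\big)m^2$. For any fixed $|\lambda|>2$ and large $N$, the vacuum is thus a local minimum in all directions. One Higgs doublet becomes light as $|\lambda|$ approaches 2.

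\section{Phenomenological Implications}

The three families are degenerate up to $O(b)$ for any admissible K\"ahler potential. The same holds for the absence of new CP violation: $\mu$ and $B\mu$ in (\ref{mu}) have a common phase, which a rotation of the Higgs fields removes. The gauginos get their masses at one loop, from anomaly mediation \cite{AMSB} and from the heavy thresholds, and so are lighter than the scalars. Since all VEVs have integer charge, $R$-parity survives as a remnant of the gauge symmetry.

There is no Polonyi field. By (\ref{spec}), the lightest hidden scalar is heavier than the gravitino by a factor $\sqrt{24}\;2^{N/2}$, and all VEVs are far below $M_P$.

The condition $\epsilon\le b^3$ allows $b$ to be as small as $(m_{3/2}/M_P)^{1/4}$. For $m_{3/2}=100$ TeV this is $N=11$, for which the leading-order formulae give
\begin{equation}
b\simeq5\times10^{-4},\qquad F^2/D^2\simeq0.01,\qquad M_s\simeq220\,m_{3/2},\qquad M_V\simeq15\,m_{3/2}.
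\end{equation}
These numbers are only an illustration, since we have not evaluated the constants in the error terms.

The construction has some limitations. We have not computed loop corrections, electroweak breaking or the lifetime of the vacuum, and the small parameter $\epsilon$ is put in by hand. The K\"ahler potential is general but the holomorphic couplings are not. We have omitted direct couplings of $H_uH_d$ to $\phi_0$ and $S'$, as one must in the mechanism of Ref.~\cite{GM}. We have also taken the U(1)$_R$ kinetic term to be constant and unmixed with hypercharge.

Lastly, the gauge coupling is tiny, $g\simeq\sqrt6\,m_{3/2}/M_P$. Such gaugings are in tension with the magnetic weak gravity conjecture \cite{WGC}, if it applies to a spontaneously broken U(1). By (\ref{need}), this is not special to our model. With a linearly realized U(1), any realization of the scenario has $\xi_aD^a\simeq D^2\simeq6m^2$, and hence this value of $g$.

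\section{Conclusions}

Supersymmetry breaking with vanishing $F$-terms is impossible in a Minkowski vacuum of two-derivative supergravity, but it can be approached exponentially fast in the number of fields. We have proved this for an anomaly-free model with a renormalizable superpotential and small VEVs. With $b=2^{-N}$, the $F$-terms satisfy $F^2\simeq\sqrt{6b}\,m^2_{3/2}M_P^2$, the least value compatible with the charges.

For any admissible K\"ahler potential, the tree-level soft terms are
\begin{equation}
m^2_{\alpha\bar\beta}=(3t-1)\big(2-\sqrt{6b}\,\big)\,m^2_{3/2}\,\delta_{\alpha\bar\beta},\qquad
A_{\alpha\beta\gamma}=0,\qquad
B=-\big(1-\sqrt{6b}\,\big)\,m_{3/2},
\end{equation}
up to corrections of order $b$ in units of $m_{3/2}$. Neutral fields recover the negative masses of Ref.~\cite{DP}, while quarks and leptons with the usual $R$-charge get positive ones. This independence of the K\"ahler metric is possible, for small $F$-terms, only if the $D$-term is that of a gauged $R$-symmetry and some hidden field carries a large charge.

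\end{document}
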